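\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Mo}{\mathcal M^{\circ}}

\title{A Short Proof of Symplectic Rigidity for Anosov Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $M$ be a closed oriented surface of genus at least two. Its cotangent bundle carries the Liouville form $\lambda$ and the symplectic form $\omega=d\lambda$, and a metric on $M$ singles out a domain in $T^*M$, the unit codisc bundle. In negative curvature, symplectic homology \cite{cfhw} recovers the lengths of the closed geodesics from the interior of this domain, and by theorems of J.-P. Otal \cite{otal} and C. Croke \cite{croke} these lengths determine the metric. For general symplectic domains the interior does not even determine the boundary, as Y. Eliashberg and H. Hofer showed in \cite{eh}. D. Burns and R. Hind \cite{bh} proved that it does so for an open class of domains with Anosov boundary. We give a short proof of their theorem.

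Write $\mathcal M$ for the set of compact, smoothly bounded, fiberwise star-shaped neighbourhoods $W$ of the zero-section such that $\lambda|_{\partial W}$ is a contact form with Anosov Reeb flow. We give $\mathcal M$ the $C^\infty$ topology. The negatively curved metrics form a connected set, and $\Mo$ denotes the component of $\mathcal M$ containing their codisc bundles. The following is the main result of \cite{bh} (Theorem 3 in the arXiv version).

\begin{theorem}\label{main}
Let $W_1,W_2\in\Mo$, and let $\phi:\operatorname{int}W_1\to\operatorname{int}W_2$ be a diffeomorphism with $\phi^*\lambda-\lambda$ exact. Then $W_2=\Psi(\sigma(W_1))$, where $\sigma$ is the cotangent lift of a diffeomorphism of $M$ and $\Psi$ is a smooth, compactly supported Hamiltonian diffeomorphism of $T^*M$. In particular the closed domains are symplectomorphic.
\end{theorem}

By structural stability, nearby Anosov flows are orbit equivalent through a H\"older homeomorphism close to the identity, see \cite[Chapters 18 and 19]{kh}. So, after identifying boundaries radially, the Reeb flows of any two domains in $\Mo$ are orbit equivalent through a H\"older homeomorphism homotopic to the identity. Comparison with a hyperbolic metric shows that no closed orbit on $\partial W$ is contractible in $M$, and that each nontrivial free homotopy class $c$ of $M$ contains the projection of exactly one closed orbit, possibly multiply covered. We call its period $\ell_W(c)$. The function $\ell_W$ is the marked length spectrum.

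\begin{theorem}\label{mls}
If $W_1,W_2\in\Mo$ and $\ell_{W_1}=\ell_{W_2}$, then a smooth, compactly supported Hamiltonian diffeomorphism of $T^*M$ takes $W_1$ onto $W_2$.
\end{theorem}

Classical results in dynamics provide a smooth conjugacy between the two boundaries, and the problem is to fill it in. We compose it with finitely many Reeb flows until it has a generating function, which is a bounded perturbation of the Busemann function of the hyperbolic plane. Cutting off the perturbation then gives the filling by an explicit formula.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{mls}]
By Nielsen's theorem \cite[Theorem 8.1]{fm}, the outer automorphism of $\pi_1(M)$ induced by $\phi$ comes from a diffeomorphism of $M$. Its lift $\sigma$ preserves $\lambda$ and permutes the negatively curved codisc bundles, so it preserves $\Mo$. Replacing $W_1$ by $\sigma(W_1)$, we may suppose that $\phi$ acts trivially on free homotopy classes.

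Fix a nontrivial class $c$. For a star-shaped domain $W$ with nondegenerate closed Reeb orbits, let $SH^a(W)$ be the symplectic homology over $\mathbb Z_2$ in the class $c$ with action below $a>0$. We use its standard properties, see \cite{cfhw,sz,weber}.
\begin{itemize}
\item[(i)] An exact embedding $W\to\operatorname{int}W'$ acting trivially on free homotopy classes induces a map $SH^a(W')\to SH^a(W)$, compatibly with composition.
\item[(ii)] $SH^a(rW)=SH^{a/r}(W)$, and for $r<1$ the inclusion $rW\subset W$ induces the natural map $SH^a(W)\to SH^{a/r}(W)$.
\item[(iii)] $SH^a(W)=0$ for small $a$. The natural map $SH^a(W)\to SH^{a'}(W)$ is an isomorphism if no orbit in the class $c$ has period in $[a,a']$. The limit as $a\to\infty$ is the homology of the space of loops in the class $c$, and so is nonzero.
\end{itemize}
Let $a>\ell_{W_2}(c)$. By (ii) and (iii), the inclusion $\frac12W_2\subset W_2$ induces a nonzero map on $SH^a$. For $r<1$ close to $1$ this inclusion factors as
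\[
\tfrac12W_2\xrightarrow{\ \phi^{-1}\ }rW_1\xrightarrow{\ \phi\ }W_2 .
\]
Hence $SH^{a/r}(W_1)\ne0$, and $a/r\ge\ell_{W_1}(c)$ by (iii). Thus $\ell_{W_1}(c)\le\ell_{W_2}(c)$. By symmetry the two spectra agree, and Theorem \ref{mls} applies.
\end{proof}

\subsection{Relations with earlier work}

The reduction to a smooth conjugacy of the boundaries, above and in Section \ref{conj}, is that of Burns and Hind, and so is the rescaling which ends the proof. What differs is the filling, which is the main work in \cite{bh}. There the homeomorphisms given by structural stability are smoothed along a family of hypersurfaces. The result is joined to the conjugacy by an isotopy lemma for $3$-manifolds, which rests on the topology of the diffeomorphism group of the disc, and is then corrected by Moser's method. None of these steps occurs here.

One could instead quote the computation of the contact mapping class group of the unit cotangent bundle by E. Giroux and P. Massot \cite{gm}, which moves the difficulty into the theory of convex surfaces. We use no such classification. That route also keeps the hypersurfaces star-shaped throughout the Hamiltonian isotopy, as in the companion Theorem 4 of \cite{bh}. This refinement is not part of Theorem \ref{main}, and we do not prove it.

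Two of our tools are borrowed. The idea behind Lemma \ref{orbit}, carrying transversality along a path of hyperbolic systems by composing long iterates, is due to C. Bonatti, A. Gogolev, A. Hammerlindl and R. Potrie \cite[Section 2]{bghp}, who used it to construct partially hyperbolic diffeomorphisms. The function $\rho\,b(x,\theta)$ in Section \ref{tech} is the phase of Helgason's Fourier transform, see \cite{zel}, and $(\theta,b,b_\theta)$ are the hyperbolic version of the classical hodograph coordinates.

\section{A technical lemma}\label{tech}

Fix a hyperbolic metric, so that $M=\Gamma\backslash\D$ with $\D$ the Poincar\'e disc. Let $Y$ be the unit cotangent bundle and $\xi=\ker\lambda|_Y$. All contact forms and contactomorphisms will respect the coorientation of $\xi$. A contactomorphism $f$ of $Y$ has a unique lift $\hat f$ to $T^*M\setminus M$ which preserves $\lambda$ and commutes with dilations. We say that $f$ \emph{extends} if some symplectomorphism of $T^*M$ equals the identity near the zero-section and equals $\hat f$ outside a compact set. The contactomorphisms which extend form a group.

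Each plane of $\xi$ contains a \emph{vertical} line, tangent to the fiber, and a line which is \emph{horizontal} for the Levi-Civita connection. The unit conormal lift of a regular curve in $M$ is tangent to $\xi$ and never vertical. It is horizontal exactly where the geodesic curvature vanishes. The stable line field $E^s$ of the geodesic flow is tangent to the inward conormal lifts of horocycles, so it is nowhere vertical or horizontal.

\begin{lemma}\label{ext}
Let $f$ be a contactomorphism of $Y$ homotopic to the identity. If the line field $f^*E^s$ is nowhere vertical and nowhere horizontal, then $f$ extends.
\end{lemma}

\begin{proof}
For $x\in\D$ and $\theta\in S^1=\R/2\pi\mathbb Z$ consider the Busemann function and its differential,
\[
b(x,\theta)=\log\frac{1-|x|^2}{|e^{i\theta}-x|^2},\qquad p(x,\theta)=d_xb(x,\theta).
\]
Here $p(x,\theta)$ is the unit covector at $x$ pointing to $e^{i\theta}$, and the level curves of $b(\cdot,\theta)$ are the horocycles centred at $e^{i\theta}$. The difference $b(y,\theta)-b(x,\theta)$ is invariant under the diagonal action of $\Gamma$. A direct calculation gives $e^b+ib_\theta=(e^{i\theta}+x)/(e^{i\theta}-x)$, a M\"obius map from $\D$ onto the right half-plane. Hence, for each $\theta$,
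\begin{equation}\label{hodo}
x\mapsto\big(b(x,\theta),b_\theta(x,\theta)\big)\quad\text{is a diffeomorphism }\D\to\R^2 .
\end{equation}

\medskip\noindent\emph{Step 1. A generating function for $f$.}
Using the homotopy, lift $f$ to a contactomorphism of the unit cotangent bundle $S^*\D$ which commutes with $\Gamma$. Let $e:S^*\D\to S^1$ be the forward endpoint map, so that $\xi\cap\ker de=E^s$. Since $f^*E^s$ is nowhere vertical, $e\circ f$ restricts to an immersion $S_x^*\D\to S^1$ on every fiber. This is a homotopy equivalence, because the inclusion of the fiber, $f$ and $e$ all are. It is therefore a diffeomorphism.

So there is a unique covector $P(x,\theta)$ at $x$ whose image under $\hat f$ is a unit covector pointing to $e^{i\theta}$, say
\[
\hat f(P(x,\theta))=p(y,\theta),\qquad y=y(x,\theta).
\]
Both $P$ and $y$ are smooth and $\Gamma$-equivariant. The map $\theta\mapsto P/|P|$ is a diffeomorphism onto $S^*_x\D$, so $P\wedge\partial_\theta P\ne0$. Put $B(x,\theta)=b(y(x,\theta),\theta)$. The identity $\hat f^*\lambda=\lambda$ reads $P\,dx=p(y,\theta)\,dy=dB-b_\theta(y,\theta)\,d\theta$. Thus
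\begin{equation}\label{gen}
d_xB=P,\qquad B=b(y,\theta),\qquad B_\theta=b_\theta(y,\theta).
\end{equation}
The function $u(x,\theta)=B(x,\theta)-b(x,\theta)$ is $\Gamma$-invariant. It is bounded, since $\Gamma\backslash(\D\times S^1)\cong Y$ is compact.

\medskip\noindent\emph{Step 2. The covectors $P(x,\theta)$ and $p(x,\theta)$ make an acute angle.}
Fix $\theta$. By (\ref{gen}), $f$ takes the conormal lifts $P/|P|$ of the level curves of $B(\cdot,\theta)$ into the inward conormal lifts of horocycles. The former are thus tangent to $f^*E^s$, and so nowhere horizontal. The level curves therefore have nonvanishing geodesic curvature. In other words the Hessian of $B(\cdot,\theta)$ is nonzero on $\ker P$, and its sign there is constant as $\D$ is connected.

Let $\gamma$ be a unit speed geodesic with forward endpoint $e^{i\theta}$, and set $h(t)=B(\gamma(t),\theta)$. Then $h'=\langle P,p\rangle$, and $h''$ has the same strict sign at all zeros of $h'$. If $h'$ vanished, it would therefore do so exactly once and change sign there, so that $h$ would have a global maximum or minimum on $\R$. But $h(t)-t$ is bounded, because $u$ is. Hence $h'$ never vanishes, and
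\begin{equation}\label{acute}
\langle P,p\rangle>0 .
\end{equation}

\medskip\noindent\emph{Step 3. Cutting off $u$.}
Let $p^s=(1-s)p+sP$, and consider the ratio of $2$-forms
\[
J(s,t)=\frac{p^s\wedge\partial_\theta p^t}{p\wedge\partial_\theta p}.
\]
This is a $\Gamma$-invariant function of $(x,\theta)$, and it is affine in each of $s$ and $t$. We have $J(0,0)=1$. As $p$ has unit length, $J(1,0)=\langle P,p\rangle>0$. By (\ref{acute}), $P$ and $p$ wind about the origin in the same direction as $\theta$ goes round, so the nonvanishing function $J(1,1)$ is positive too. Thus $J>0$ on two sides of the unit square, from $(0,0)$ to $(1,0)$ and from there to $(1,1)$. By compactness there is an $\epsilon>0$ such that $J>0$ for all $(x,\theta)$ whenever $(s,t)$ lies in
\[
N=\big([0,1]\times[0,\epsilon]\big)\cup\big([1,1+\epsilon]\times[0,1]\big).
\]

Choose a smooth function $\chi(\rho)$ as follows. It vanishes on $[0,1]$, and $\chi'$ rises from $0$ to $1$ on $[1,1+\epsilon]$. After that, $\chi'-1$ is a compactly supported bump with values in $[0,\epsilon]$ and integral $1+\epsilon-\chi(1+\epsilon)$. Then $\chi(\rho)=\rho$ for large $\rho$, and $(\chi',\chi/\rho)\in N$ for all $\rho>0$. Define
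\[
S(x,\theta,\rho)=\rho\,b(x,\theta)+\chi(\rho)\,u(x,\theta).
\]
We have $\partial_\rho\,d_xS=p^{\chi'}$ and $\partial_\theta\,d_xS=\rho\,\partial_\theta p^{\chi/\rho}$. So the self-map
\[
\rho\,p(x,\theta)\longmapsto d_xS(x,\theta,\rho)
\]
of the plane $T_x^*\D$ has Jacobian $J(\chi',\chi/\rho)>0$. It is the identity on the unit disc, and it is proper because $d_xS=\rho P$ for large $\rho$. Hence it is a diffeomorphism, and $d_xS$ makes $(x,\theta,\rho)$ into global coordinates on the nonzero covectors of $\D$.

\medskip\noindent\emph{Step 4. The extension.}
By (\ref{hodo}), the equations
\begin{equation}\label{crit}
b(w,\theta)=S_\rho(x,\theta,\rho),\qquad \rho\,b_\theta(w,\theta)=S_\theta(x,\theta,\rho)
\end{equation}
have a unique solution $w=w(x,\theta,\rho)\in\D$, and it is smooth. Set
\[
\Phi\big(d_xS(x,\theta,\rho)\big)=\rho\,p(w,\theta).
\]
For $\rho\le1$ we have $w=x$, so $\Phi$ is the identity there and continues over the zero-section. For large $\rho$ we have $S=\rho B$, so $w=y$ by (\ref{gen}) and $\Phi=\hat f$.

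Equations (\ref{crit}) say that $(\theta,\rho)$ is a critical point, for fixed $x$ and $w$, of
\[
K=S(x,\theta,\rho)-\rho\,b(w,\theta)=\rho\big(b(x,\theta)-b(w,\theta)\big)+\chi(\rho)\,u(x,\theta).
\]
This function is $\Gamma$-invariant, so $\Phi$ commutes with $\Gamma$. Along the solutions of (\ref{crit}),
\[
dK=d_xS-\rho\,p(w,\theta)\,dw=\lambda-\Phi^*\lambda .
\]
Thus $\Phi$ descends to a self-map of $T^*M$ preserving $\omega$. It is a local diffeomorphism, and it is proper since it agrees with $\hat f$ outside a compact set. So it is a covering. As it fixes the zero-section it is surjective on $\pi_1$, and hence is a diffeomorphism.
\end{proof}

\section{Proof of main result}

It remains to prove Theorem \ref{mls}. For $W\in\mathcal M$, the contact condition says that $\partial W$ is transverse to the rays in the fibers. Radial projection therefore turns $\lambda|_{\partial W}$ into a contact form on $Y$ with kernel $\xi$. In this way we regard $\Mo$ as a connected set of contact forms. Let $\alpha_1,\alpha_2$ correspond to $W_1,W_2$, and $\alpha_0$ to the hyperbolic metric.

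For $\alpha\in\Mo$ let $E^s_\alpha$ and $E^u_\alpha$ be the strong stable and unstable line fields of the Reeb flow. They vary continuously with $\alpha$ in the uniform topology. The invariant form $\alpha$ vanishes on both, so $\xi=E^s_\alpha\oplus E^u_\alpha$.

\subsection{Construction of a contactomorphism}\label{conj}

We quote the same two results from dynamics as \cite{bh} does.
\begin{itemize}
\item[(a)] (Liv\v sic; see \cite[Theorem 19.2.9]{kh}.) If a H\"older orbit equivalence between transitive Anosov flows preserves the periods of closed orbits, then it can be made into a time-preserving conjugacy by sliding points along orbits.
\item[(b)] (Feldman and Ornstein \cite{fo}, de la Llave and Moriy\'on \cite{lm}; see also \cite[Theorem 1.1]{grh}.) A time-preserving topological conjugacy between $C^\infty$ Anosov Reeb flows on closed $3$-manifolds is a $C^\infty$ diffeomorphism.
\end{itemize}
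The flows of $\alpha_1$ and $\alpha_2$ are volume preserving Anosov flows, hence transitive. The orbit equivalence described in the introduction is homotopic to the identity, so it preserves periods when $\ell_{W_1}=\ell_{W_2}$. By (a) and (b) we obtain a diffeomorphism $f$ of $Y$, homotopic to the identity, which takes the Reeb field of $\alpha_1$ to that of $\alpha_2$. It matches the stable and the unstable line fields, so it preserves $\xi$, and $f^*\alpha_2=\alpha_1$. Equivalently,
\[
\hat f(\partial W_1)=\partial W_2 .
\]

\subsection{Extension of the contactomorphism to a Hamiltonian diffeomorphism}

Let $G$ be the group generated by the Reeb flows of all contact forms for $\xi$. It is normal in the group of contactomorphisms, and its elements are homotopic to the identity. They also extend. Indeed, a Reeb flow lifts to the Hamiltonian flow of a positive function $H$ which is homogeneous of degree one, and we may replace $H$ by $\kappa(H)$, where $\kappa$ vanishes near $0$ and $\kappa(r)=r$ for $r\ge1$.

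Contactomorphisms act by homeomorphisms on the space of continuous line fields in $\xi$, with the uniform topology. For $\alpha\in\Mo$ let $C_\alpha$ be the closure of the orbit $\{g^*E^s_\alpha:g\in G\}$.

\begin{lemma}\label{orbit}
The set $C_\alpha$ does not depend on $\alpha\in\Mo$.
\end{lemma}

\begin{proof}
If $\beta$ is close to $\alpha$, then $E^s_\beta$ is nowhere equal to $E^u_\alpha$, and so it is the graph of a bounded bundle map $E^s_\alpha\to E^u_\alpha$. Pulling back by the Reeb flow of $\alpha$ for a time $t\to+\infty$ shrinks this map uniformly to zero. Hence $E^s_\alpha\in C_\beta$, and $C_\alpha\subset C_\beta$ because $C_\beta$ is closed and $G$-invariant. For $\beta$ close to $\alpha$ it is also true that $E^s_\alpha$ is nowhere equal to $E^u_\beta$, which gives the reverse inclusion. So $C_\alpha$ is locally constant on the connected set $\Mo$.
\end{proof}

Since $G$ is normal and $f^*E^s_{\alpha_2}=E^s_{\alpha_1}$, Lemma \ref{orbit} gives
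\[
\overline{\{(f\circ g)^*E^s:g\in G\}}=f^*C_{\alpha_0}=f^*C_{\alpha_2}=C_{\alpha_1}=C_{\alpha_0}\ni E^s .
\]
We can therefore choose $g\in G$ with $(f\circ g)^*E^s$ so close to $E^s$ that it is nowhere vertical or horizontal. By Lemma \ref{ext}, $f\circ g$ extends. So does $g$, and hence so does $f$.

Let $\Phi$ be an extension of $f$, and rescale it in the fibers:
\[
\Phi_t(v)=t^{-1}\Phi(tv)\quad(t>0),\qquad \Phi_0=\mathrm{id}.
\]
These are symplectomorphisms fixing the zero-section. The family is smooth at $t=0$, because on any compact set $\Phi_t$ is the identity for small $t$. For large $T$, the map $\Phi_T$ agrees with $\hat f$ outside $W_1$. It thus takes the complement of $W_1$ onto the complement of $W_2$, and so $\Phi_T(W_1)=W_2$.

If $X_t$ generates this isotopy, the closed form $X_t\rfloor\omega$ vanishes along the zero-section. Integrating it along rays gives a smooth family of primitives $H_t$. Cut these off outside a neighbourhood of the compact set $\bigcup_{0\le t\le T}\Phi_t(W_1)$. The time-$T$ map of the resulting flow is a compactly supported Hamiltonian diffeomorphism taking $W_1$ onto $W_2$. This proves Theorem \ref{mls}, and with it Theorem \ref{main}. \qed

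\end{document}
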